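# Alexander and Markov theorems for finite group actions on open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merz proved Alexander and Markov theorems for links in $S^3$ that are reversed by a half-turn and braided about the standard axis. We prove such theorems for every finite group acting on a closed 3-manifold and preserving an open book. The one hypothesis, that some point of the binding has trivial stabilizer, is also necessary. In general a new kind of Markov move is required. In Merz's setting we determine exactly which subsets of her moves suffice: the minimal ones contain five of the ten types of stabilization.

## 1. Introduction

### 1.1 Previous results

The classical theorems are due to Alexander [A] and Markov [Ma]; see Birman [Bi]. For links without symmetry, Skora [Sk] and Sundheim [Su] extended them to arbitrary open books. Lambropoulou and Rourke [LR] treated link complements and surgery presentations. Their results can be applied to the quotients of periodic and freely periodic links.

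To my knowledge, the best equivariant result is that of Merz [Me], which was preceded by related work on divides by Couture and Perron [CP, C]. It concerns the involution $\tau(z,w)=(\bar z,\bar w)$ of $S^3\subset\mathbb C^2$ and the braid axis $\{z=0\}$. Merz shows that every strongly involutive link is the closure of a pair of palindromic braids. She also shows that two pairs have equivariantly isotopic closures exactly when they are related by equivariant conjugation, double stabilization, and stabilization on a fixed point, possibly through $\infty$.

### 1.2 Setting

We work smoothly; for the equivalence with Merz's PL setting see [Me, Appendix A]. Let a finite group $G$ act effectively on a closed connected 3-manifold $M$. We make no assumptions about orientations of $M$. A point is *free* if its stabilizer is trivial.

A *$G$-open book* consists of a homomorphism $\rho:G\to O(2)$, a nonempty invariant link $B$, and a $\rho$-equivariant fibration $\theta:M\setminus B\to S^1$. We require a tubular neighbourhood $B\times D^2$ on which
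$$\theta(b,z)=\arg z,\qquad g(b,z)=(gb,\rho(g)z).$$
Put $\varepsilon=\det\rho$.

A *$G$-link* is an oriented invariant link with finitely many non-free points, whose orientation is reversed by $g$ exactly when $\varepsilon(g)=-1$. Its non-free points are called *special*. All isotopies are equivariant. A *$G$-braid* is a $G$-link in $M\setminus B$ along which $d\theta>0$. A *braid isotopy* is an isotopy through $G$-braids.

Let $A$ be the set of points whose stabilizer is generated by an involution $g$ that has $\varepsilon(g)=-1$ and acts nearby as a half-turn. It is a 1-manifold. The points of $A\cap B$ are called *axial*.

**Stabilizations.** Let $U\subset B$ be an arc with coordinate $b\in[-1,1]$, of one of two kinds.

* *Free:* the translates $gU$, $g\in G$, are pairwise disjoint.
* *Axial:* the point $b=0$ is axial, its stabilizer acts by $b\mapsto -b$, and all other translates miss $U$.

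Suppose a $G$-braid meets the cylinder $V=U\times\{|z|\le r_0\}$ in a single arc $z=re^{i\psi(b)}$, with $0<r<r_0$ and $\psi'>0$. Take a nondecreasing function $\chi$ that vanishes near $-1$ and satisfies $\chi(-b)=1-\chi(b)$ and $\chi'(0)>0$. A *free* or *axial stabilization* replaces $\psi$ by $\psi+2\pi\chi$, and makes the corresponding change in the translates of $V$. In each cylinder this is an ordinary Markov stabilization. It is realized by the equivariant isotopy
$$z_t(b)=re^{i\psi(b)}\bigl(1-t+te^{2\pi i\chi(b)}\bigr),\qquad 0\le t\le1,\tag{1}$$
which crosses $U$ once, at $t=\frac12$, $b=0$.

At an axial point there are four *types* of axial stabilization. One chooses the orientation of $U$, and the side of $B$ on which the special point starts.

**Twists.** A *twist* is an explicit move at a special point on $A$, defined in §2.3. It is realized by an isotopy that turns the tangent at that point once around $A$.

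### 1.3 New results

**Theorem A.** Fix a $G$-open book.

1. Every $G$-link is isotopic to a $G$-braid if and only if $B$ contains a free point.

Assume that $B$ contains a free point. For each orbit of axial points, allow at least one of the four types of axial stabilization.

2. Two $G$-braids are isotopic if and only if they are related by braid isotopies, free stabilizations, allowed axial stabilizations, twists, and their inverses.
3. Twists can be omitted if each component of $A$ contains an axial point at which both orientations are allowed. They cannot be omitted in general, even for strongly invertible knots in $S^3$.

For example, let $G\subset O(2)\times O(2)$ act on $S^3$, faithfully on the second coordinate, and let $\theta=\arg z$. Then $B$ has free points. Points with $w\neq0$ have stabilizers of order at most two, so every component of $A$ meets $B$. Hence free and axial stabilizations suffice. With $\zeta=e^{2\pi i/n}$, this includes the following cases.

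| Symmetry | Generators | Stabilizations |
|---|---|---|
| periodic, freely periodic (compare [LR]) | $(\zeta^qz,\zeta w)$ | free |
| strongly involutive (the case of [Me]) | $(\bar z,\bar w)$ | free, axial |
| strongly positive amphichiral | $(-z,\bar w)$ | free |
| strongly negative amphichiral | $(\bar z,-w)$ | free |
| dihedral | $(\zeta^qz,\zeta w),\ (\bar z,\bar w)$ | free, axial |

Moreover, every orientation-preserving involution of a closed oriented 3-manifold preserves an open book with $\varepsilon=-1$ [CÖ, ÖS]. Such an involution reverses the normal orientation of $B$, so it fixes no arc of $B$. Theorem A therefore applies to strongly involutive links in all these manifolds.

In Merz's setting, braid isotopy corresponds to equivariant conjugation of a palindromic pair $(\alpha,\beta)$. Free stabilization is her double stabilization, which has two types according to the sign of the stabilization. There are eight axial types. The axial point distinguishes her types $S$ and $E$, the orientation of $U$ gives the sign, and the side says whether the new crossing is added to $\alpha$ or to $\beta$.

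**Theorem B.** In Merz's setting, a subset of these ten types, together with braid isotopy, generates equivariant isotopy if and only if

* it contains both double stabilizations, and
* it represents at least three of the four pairs (axial point, sign).

For instance, the two double stabilizations together with $S_+$, $S_-$ and $E_+$, applied only to $\alpha$, form a minimal set.

The teeth used below descend from the sawtooth construction in [Bi, Me]. The term "tether" and the surgery in Lemma 3.1 come from Hatcher [H] and Hatcher–Vogtmann [HV]. We use standard facts on smooth group actions [Br], but no earlier Markov theorem.

## 2. Preliminaries

Suppose that $B$ has no free point. Take the orbit of a tiny circle around a free point, oriented as a $G$-link. Isotopies keep it in the free set, hence off $B$. So $\theta$ always has degree zero on each component, and the link is never a braid. This proves the "only if" part of Theorem A(1).

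**From now on $B$ contains a free point.**

### 2.1 Special points and pages

The pages are connected, because $M\setminus B$ is connected and $\theta$ has degree one on a meridian.

Let $g$ be an involution with $\varepsilon(g)=-1$. It preserves only two pages. If it fixed a surface pointwise, it would fix an open subset of one of them, hence that whole page, hence $B$. So near a fixed point, $g$ is a half-turn or the point reflection $-I$. At a fixed point on $B$ its normal action is a reflection, so $g(b,z)=(-b,\bar z)$ in suitable coordinates.

An element with $\varepsilon=1$ that fixes a point of a $G$-link fixes the whole component, and so is trivial. Hence the stabilizer of a special point is generated by an involution $g$ as above. The tangent to the link lies in the $(-1)$-eigenspace $E$ of $g$, which has dimension 2 or 3. Off $B$ we have $g^*d\theta=-d\theta$, so $d\theta|_E\ne0$.

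Let $X$ be the compact manifold obtained by replacing $B$ with $B\times S^1$, using polar coordinates. Its interior is $M\setminus B$, and $\theta$ extends to a fibration $X\to S^1$. From now on *pages* are the fibres in $X$, and *meridians* are the circles $\{b\}\times S^1\subset\partial X$. An arc in a page is *horizontal*. Fix a vector field $\xi$ with $d\theta(\xi)=1$ and $g_*\xi=\varepsilon(g)\xi$, equal to $\partial_\theta$ near $\partial X$.

Let $X^\circ$ consist of the points of $X$ whose image in $M$ is free. If $F$ is a page with stabilizer $H$, then $H$ acts effectively on $F$, because $B$ has free points. By the principal orbit theorem,
$$\Sigma_F=(F\cap X^\circ)/H$$
is a connected surface. Its boundary is nonempty.

### 2.2 Weak braids

Let $\Lambda$ be the oriented $G$-manifold underlying a $G$-link. A *weak braid* is a continuous equivariant map $f:\Lambda\to X$ such that

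* $\theta\circ f$ is nondecreasing and has positive degree on each component;
* $f(s)=f(s')$ only if $s$ and $s'$ are joined by an arc on which $\theta\circ f$ is constant.

A *smoothing* of $f$ is a sufficiently $C^0$-close smooth equivariant map $f':\Lambda\to\operatorname{int}X$ along which $d\theta>0$.

**Lemma 2.1.** Smoothings exist, are $G$-braids, and lie in a single braid isotopy class $[f]$. This class is constant in continuous families of weak braids.

*Proof.* Consider the pairs $(s,s')$ joined by an arc along which $\theta\circ f$ increases by less than 1. They form an open set containing all pairs with $f(s)=f(s')$. On its compact complement, $f(s)$ and $f(s')$ are a definite distance apart, so $f'(s)\ne f'(s')$. For distinct $s,s'$ in the open set, $\theta\circ f'$ increases along the arc by an amount in $(0,2)$. So $f'$ is an embedding.

To construct $f'$, approximate $f$ by a smooth equivariant map into the interior. Convolve the lift of $\theta\circ f$ with a narrow Gaussian, using an invariant metric on $\Lambda$. The result is equivariant and has positive derivative. Move the approximation along $\xi$ until this is its $\theta$-coordinate.

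To join two smoothings, interpolate along short geodesics of an invariant metric that is a product near $\partial X$. Then correct along $\xi$ so that the $\theta$-coordinates interpolate linearly. Finally, a close enough smoothing of a weak braid near $f$ is also a smoothing of $f$. So $[f]$ is locally constant. ∎

We record two consequences of this description.

First, if $f$ is a piecewise smooth embedding, we can smooth it by an isotopy: push it into the interior, tilt its horizontal parts, and round its corners.

Second, suppose that $f$ meets a free cylinder in one arc as in §1.2, but now allowing $r=0$ and $\psi'\geq0$. Then adding $2\pi\chi$ to $\psi$ still changes $[f]$ by a free stabilization. Indeed, choose a smoothing of the same form with $r>0$ and $\psi'>0$. Its stabilization is a smoothing of the new weak braid.

The next lemma is our way of recognizing stabilizations.

**Lemma 2.2.** Let $f$ be a piecewise smooth embedded weak braid containing a horizontal arc $\kappa=\kappa_-\kappa_+$, divided at a point $x\in\operatorname{int}X$. Let $\gamma\subset X^\circ$ be a horizontal arc from $x$ to $\partial X$, and let $\mu$ be the meridian through its end. Suppose that $\gamma\cup\mu$ meets $f$ only at $x$ and is disjoint from its translates. Define $f_0$ by equivariantly replacing $\kappa$ with the path
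$$\Gamma=\kappa_-\,\gamma\,\mu\,\gamma^{-1}\kappa_+ .$$
Let $f_\delta$, $\delta\ge0$, be a continuous family consisting of weak braids for $\delta>0$. Suppose that for $\delta>0$ the parts corresponding to $\kappa_-\gamma$ and $\gamma^{-1}\kappa_+$ are horizontal, and the part corresponding to $\mu$ is a proper subarc of $\mu$. Then $[f_\delta]$ is a free stabilization of $[f]$.

*Proof.* Choose a thin disc neighbourhood $\Delta$ of $\gamma$ in its page, crossed once by $\kappa$ and meeting $\partial X$ over an arc $U\subset B$. A small closed neighbourhood $W$ of $\Delta\cup(U\times S^1)$ is disjoint from its translates, and meets $f$ only in the interior of $\kappa$.

Deform $f_0$ inside $W$, keeping $\theta\circ f_0$ fixed, by pushing $\kappa_-\gamma$ and $\gamma^{-1}\kappa_+$ apart in $\Delta$. They now reach $\partial X$ over distinct points $b_-,b_+\in U$, and $\mu$ becomes a helix making one turn from $b_-$ to $b_+$. The result $f_0'$ is a weak braid. Replacing the helix by the horizontal segment from $b_-$ to $b_+$ gives a weak braid homotopic to $f$ within $\Delta$. So $[f_0']$ is a free stabilization of $[f]$.

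By homotopy lifting, this deformation extends to $\theta$-preserving deformations of the $f_\delta$. These have the same support in $\Lambda$, depend continuously on $\delta$, and end at maps $f'_\delta$. For small $\delta>0$, only the part of $f_\delta$ corresponding to $\Gamma$ enters $W$, and $\theta$ increases along it by less than $2\pi$. So every double point created lies on a single horizontal path, and the deformation is through weak braids. Hence $[f_\delta]=[f'_\delta]=[f'_0]$. ∎

### 2.3 The twist

Let $x\in A$ be a special point of a $G$-braid $L$, fixed by $g$ and lying in the page $F$. Since $\Sigma_F$ is connected, there is an arc $\gamma\subset F$ from $x$ to $\partial X$ that, apart from $x$, misses $L$ and embeds in $\Sigma_F$. We choose it so that $\gamma\cup g\gamma$ is smooth.

Thicken $\gamma\cup g\gamma$ to a thin box $[-3,3]^3$ with coordinates $(a,y,h)$ such that

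* $h$ is a positive multiple of $\theta-\theta(x)$, and $g(a,y,h)=(a,-y,-h)$;
* the faces $y=\pm3$ lie in $\partial X$, with their $h$-lines on meridians;
* $L$ meets the box in the $h$-axis.

A **twist** replaces the upper half of the $h$-axis by the path
$$(0,0,0)\to(0,0,1)\to(0,3,1)\rightsquigarrow(0,3,-1)\to(2,-1,-1)\to(2,-1,2)\to(0,0,2)\to(0,0,3).$$
Here $\to$ is a straight segment, and $\rightsquigarrow$ follows the meridian in the positive direction. We extend equivariantly and take a smoothing. The path meets its $g$-image only at the origin, so it does define a weak braid.

**Lemma 2.3.** A twist is realized by an isotopy that fixes all special points, turns the tangent at $x$ once around $A$, and fixes the tangents at special points outside $Gx$. Both directions of turning occur.

*Proof.* Push the arc $\rightsquigarrow$ across the meridian disc of $B$, so that it becomes the straight segment from $(0,3,1)$ to $(0,3,-1)$. Move this segment from $y=3$ to $y=1$, dragging the two adjacent segments. The path stays disjoint from its $g$-image away from the origin.

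The resulting path winds once around the $a$-axis, and the maximum norm is nondecreasing along it. Perturb it so that the norm is strictly increasing. It then has the form $t\sigma(t)$, $0\le t\le3$, where $\sigma$ is a loop on the boundary of the unit cube that avoids the $a$-axis. Every arc of this form meets its $g$-image only at the origin.

Deform $\sigma$ into the plane $a=0$, keeping it constant near its ends. The arcs $t\sigma(\max(t,u))$, for $0\le u\le3$, then give an isotopy to the straight segment. The tangent $\sigma(u)$ at the origin makes one turn. Corners can be rounded throughout. Replacing $y$ by $-y$ reverses the direction. ∎

## 3. Combs

A $G$-link is *upright* if its special points lie off $B$ and $d\theta>0$ along it at those points. Write $\sim$ for the equivalence relation on $G$-braids generated by braid isotopy and free stabilization. Sections 3–5 prove the following.

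**Theorem C.** Every upright link is isotopic to a $G$-braid by an isotopy fixed near the special points. Two $G$-braids are isotopic through upright links if and only if they are equivalent under $\sim$.

In §§3–4, $L\subset M\setminus B$ is upright and $\theta|_L$ has finitely many critical points. Let $N\subset L$ be the closure of the set where $d\theta<0$. It consists of free points, and $\theta|_N$ is locally injective.

A *tether* at a free point $x\in L$ is a smooth embedded horizontal arc in $X^\circ$ from $x$ to $\partial X$ that is disjoint from its translates. It must meet $L$ and $\partial X$ only at its ends, and be tangent to neither. Its *apex* is the point of $B$ under its end.

A *tooth* is a smooth family of tethers $\gamma_x$, $x\in I$, with a common apex, whose union is disjoint from its translates. Its *base* $I$ is a compact arc in $N$ on which $\theta$ is injective.

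Two teeth or tethers are *compatible* if

* their apexes lie in different orbits, and
* translates of the one meet translates of the other only at points of $L$, from which their tethers leave in different directions.

A *system* is a finite set of pairwise compatible teeth and tethers. A *comb* is a system of teeth such that the translates of the bases cover $N$ with disjoint interiors.

The disjointness conditions in these definitions are open. Away from the base points this follows from compactness. Near a base point, non-tangency keeps the tethers off $L$. Also, since $\theta|_N$ is locally injective, two tethers starting near that point can meet only if they start at the same point, and then their different directions keep them apart.

Consequently, a tether at $x\in N$ that is compatible with a system extends to a compatible tooth over a neighbourhood of $x$ in $N$. Teeth can also be perturbed, or slightly prolonged within $N$.

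A comb $C$ defines an embedded weak braid $f_C$, as follows. Equivariantly replace each oriented base $[p,q]$ by the tether $\gamma_p$, followed by the positive meridian arc to the end of $\gamma_q$, followed by $\gamma_q^{-1}$.

The link $L$ is isotopic to a smoothing of $f_C$, by an isotopy fixed near the special points. To see this, push each base along its tooth until it is close to $B$, and then push it across the meridian disc at the apex. The apexes and their translates are distinct, so these discs are disjoint.

### 3.1 Chains of tethers

Fix a system $\mathcal S$, a free point $x\in L$, and a finite invariant set $Z\subset B$. A tether at $x$ is *available* if it is compatible with $\mathcal S$ and its apex is not in $Z$.

A *chain* is a sequence $\gamma_0,\dots,\gamma_m$, $m\ge1$, of available tethers with apexes in different orbits, in which consecutive terms are compatible. An *elementary change* passes from one chain to another by inserting or deleting an interior term.

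**Lemma 3.1.**

(a) There is an available tether in each horizontal initial direction that is neither tangent to $L$ nor used by $\mathcal S$.

(b) Two available tethers with apexes in different orbits are the ends of a chain.

(c) Two chains with the same ends are related by elementary changes.

*Proof.* Work in the connected surface $\Sigma_F$, where $F$ is the page of $x$. Tethers correspond to embedded arcs there. We give every new tether an apex outside $Z$ and outside the finitely many orbits already used.

(a) The system appears as finitely many disjoint stars, centred at points of $L$, with legs ending at distinct boundary points. Each complementary component is either the whole surface or borders on a leg. In the second case, following that leg leads to the boundary. The finitely many points of $L$ can be avoided.

For (b) and (c) we use a surgery. Given a finite collection of available tethers, choose an available tether $\eta$ that is transverse to each of them and has a new initial direction. We count intersections away from $x$.

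Suppose there is an intersection. Let $y$ be the last point of $\eta$ on any tether of the collection, and let $\gamma$ be a member through $y$. Follow $\gamma$ from $x$ to $y$, and then follow $\eta$ to the boundary. Push this arc slightly to the side of its inner corner at $y$, keeping $x$ fixed. The resulting tether $\gamma'$ has three properties:

* it is available and compatible with $\gamma$;
* it is compatible with each member of the collection that is compatible with $\gamma$;
* it meets $\eta$ fewer times than $\gamma$ does.

(b) Repeated surgery joins each of the two tethers to $\eta$ by a chain.

(c) Apply the surgery to the terms of both chains, and induct on the total number of their intersections with $\eta$.

If $\gamma$ is an interior term, insert $\gamma'$ next to it and then delete $\gamma$.

If $\gamma$ is a common end, insert $\gamma'$ next to it in both chains. Add the orbit of the apex of $\gamma$ to $Z$, and apply induction to the two chains with $\gamma$ omitted.

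If there are no intersections, insert $\eta$ after the first term and delete the remaining interior terms in order. Both chains become the same chain of three terms. ∎

An arc $J\subset N$ is *short* if the map $J\to S^1/G$ induced by $\theta$ is injective. Cut $N$ finely and equivariantly, including cuts at all pages preserved by an element with $\varepsilon=-1$. This gives short arcs $J_1,\dots,J_k$ whose translates cover $N$ with disjoint interiors.

Two teeth with disjoint bases in a short arc lie in different orbits of pages. So they are compatible as soon as their apexes lie in different orbits. A *row* over $J$ is a system of teeth whose bases tile $J$. The common endpoints of adjacent bases are *junctions*.

**Lemma 3.2.** For every system $\mathcal S$ and every short arc $J$, there is a row over $J$ compatible with $\mathcal S$.

*Proof.* By Lemma 3.1(a) and compactness, we can subdivide $J$ so that a neighbourhood of each piece carries a tooth compatible with $\mathcal S$. Perturb the apexes into different orbits. At each division point, join the two tethers by a chain with new interior apexes, and extend its terms to teeth. Pass through these teeth in order, placing the junctions close to the division point. ∎

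Applying this successively to $J_1,\dots,J_k$ produces a comb, which can be taken compatible with any given tether. Every upright link can be perturbed, away from its special points, so that it misses $B$ and $\theta$ is Morse on it. This proves the first assertion of Theorem C.

## 4. Independence of the comb

We first describe a local adjustment, called *flattening*. Near a critical point $x$ of $\theta|_L$, choose coordinates $(s,y,\theta)$ in which
$$L=\{(s,0,k(s))\},$$
oriented by $s$, with $x$ at $s=0$. Tethers at $x$ are transverse to the plane $\Pi=\{y=0\}$. So in a small ball, a given finite set of teeth meets $\Pi$ only along $L$.

Suppose $k$ is increasing for $s\le p$, with $p$ near 0. On this side replace $k(s)$ by $k(\min(s+\lambda(s),p))$, where $\lambda\ge0$ is a $C^1$-small bump function that is positive near 0. The arc becomes horizontal near $p$. It moves only within $\Pi\cap\{s\le p\}$, so scaling $\lambda$ deforms $f_C$ through weak braids. An increasing arc $s\ge q$ is flattened in the same way. The construction depends continuously on parameters.

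**Lemma 4.1.** Let $x$ be an endpoint of a base of a comb $C$, and let $\gamma$ be a tether at $x$ compatible with $C$. Shorten that base slightly at $x$, and cover the freed interval by a tooth extending $\gamma$. The new comb $C'$ satisfies $[f_{C'}]\sim[f_C]$.

*Proof.* Suppose first that $x$ is interior to $N$. Then $f_C$ passes through $x$ along a horizontal arc $\kappa$ made of two tethers. As the freed interval shrinks to $x$, the maps $f_{C'}$, suitably parametrized, form a family as in Lemma 2.2.

If $x$ is an endpoint of $N$, first flatten the adjacent increasing arc, both in $f_C$ and in the maps $f_{C'}$. Then $\kappa$ consists of the flattened piece and one tether, and Lemma 2.2 applies again. ∎

**Proposition 4.2.** Any two combs $C,C'$ for $L$ satisfy $[f_C]\sim[f_{C'}]$.

*Proof.* **Subdivision.** Let $T$ be a tooth of $C$ over $[p,q]$, and let $r\in(p,q)$. Push the tethers of $T$ slightly to one side, fixing their initial points. This gives a tooth $T^*$ compatible with $C$. Insert a thin piece of $T^*$ at $q$ by Lemma 4.1, and slide the new junction to $r$. Sliding preserves the braid class by Lemma 2.1. So we may assume that both combs are unions of rows over $J_1,\dots,J_k$.

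**Induction.** A *completion* of a system of rows over $J_1,\dots,J_j$ is a comb obtained by adding rows over the remaining arcs. By Lemma 3.2, completions exist, and they can be chosen compatible with any additional tether that is compatible with the system.

We prove by downward induction on $j$ that all completions of such a system give equivalent braids. The case $j=k$ is trivial, and $j=0$ is the proposition.

Assume the statement for $j$. Fix a system $\mathcal P$ of rows over $J_1,\dots,J_{j-1}$, and write $J=J_j=[p,q]$. For a row $R$ over $J$ compatible with $\mathcal P$, let $v(R)$ be the common $\sim$-class of the completions of $\mathcal P\cup R$. We must show that $v$ is constant. It has two invariance properties.

(i) The value $v$ is constant in continuous families of rows, such as slides of junctions. Indeed, rows completing one member also complete the nearby members, and Lemma 2.1 applies.

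(ii) Let $\gamma$ be a tether compatible with $\mathcal P\cup R$, at a junction of $R$ or at an end of $J$. Inserting a thin tooth extending $\gamma$ preserves $v$. Indeed, choose a completion compatible with $\gamma$ and apply Lemma 4.1.

**Splicing.** Let $R$ and $R'$ be two rows. By (i), we may assume that all their apexes lie in different orbits. For $r\in(p,q)$, let $T_-$ and $T_+$ be the teeth of $R$ just before and just after $r$; they may coincide. Define $T'_\pm$ likewise for $R'$. Prolong these teeth slightly past $r$ if necessary.

A *splice at $r$* is a row of the following form. It follows $R'$ up to the tooth $T'_-$. It then passes to $T_+$ through teeth whose tethers at $r$ form a chain, with the new junctions close to $r$. After that it follows $R$. Here chains are taken for $\mathcal S=\mathcal P$, with $Z$ the union of the apex orbits of the other retained teeth.

Splices exist by Lemma 3.1(b). By (i), the value of a splice does not depend on the positions of the new junctions, provided they are close enough to $r$. An elementary change of the chain inserts or deletes a thin tooth as in (ii). Two teeth extending the same tether are joined, near $r$, by a continuous family. So by Lemma 3.1(c), all splices at $r$ have the same value $u(r)$.

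We claim that $u$ is locally constant. Choose a chain at $r$ of the form
$$T'_-,\ T'_+,\ \dots,\ T_-,\ T_+,$$
omitting repetitions. Take $r'>r$ close to $r$. Place the junction between $T'_-$ and $T'_+$, if there is one, at $r$, and place all the other new junctions close to $r'$. This row is a splice both at $r$ and at $r'$. For $r'<r$, keep the junction between $T_-$ and $T_+$ at $r$ instead. This proves the claim, so $u$ is constant.

Finally, choose a chain at $p$ from the first tooth of $R'$ to the first tooth of $R$. For $r$ near $p$ it gives a splice at $r$, which consists of finitely many thin teeth followed by $R$. Delete these one at a time at $p$, using (i) and (ii). This gives $u(r)=v(R)$. In the same way, $u(r)=v(R')$ for $r$ near $q$. Hence $v(R)=v(R')$. ∎

Write $\Phi(L)$ for the $\sim$-class of $[f_C]$. If $L$ is a $G$-braid, its comb is empty and $\Phi(L)$ is its own class.

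## 5. Proof of Theorem C

A free stabilization is realized by the isotopy (1), which is through upright links. For the converse we show that $\Phi$ is invariant along an isotopy $L_t$ of upright links.

Near the special points, $L_t$ misses $B$ and has $d\theta>0$. Elsewhere it lies in the free set, so ordinary transversality applies in the quotient. We may therefore assume that $L_t$ misses $B$ and $\theta|_{L_t}$ is Morse, except at finitely many times. At each of those times there is either one orbit of birth–death points or one orbit of transverse crossings of $B$.

**Times at which $L_t$ misses $B$.** Teeth for $L_{t_0}$ can be carried to nearby times. Prolong the families of arcs slightly, and apply an ambient equivariant isotopy that extends $L_t$ and is fixed near $B$. Then move each arc along $\xi$ into the page of its initial point, and restrict to the required bases. There are three cases.

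*Morse time.* The endpoints of $N$ move continuously. We obtain a continuous family of combs, so $\Phi$ is locally constant by Lemma 2.1.

*Birth of a decreasing arc at a point $x$ of an increasing arc.* Choose a tether $\gamma$ at $x$ and a comb $C$ of $L_{t_0}$ compatible with it. Before the birth, the transported $C$ is a comb. After the birth, add a tooth obtained from $\gamma$ over the new decreasing arc $[p_t,q_t]$. Flatten the increasing arcs on both sides, in coordinates depending on $t$. As $t\to t_0$ we obtain a family as in Lemma 2.2. So the classes before and after the birth differ by a free stabilization.

*Birth of an increasing arc at a point $x$ of a decreasing arc.* By Lemmas 3.1(a) and 3.2, we can choose a comb of $L_{t_0}$ with a junction at $x$ whose two tethers leave on opposite sides of $\Pi$. After the birth, let these two teeth end at the two new critical points. They remain disjoint, because near $x$ they lie on opposite sides of $\Pi$. The weak braids vary continuously through $t_0$, so $\Phi$ does not change.

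Thus $\Phi$ extends to an invariant of upright isotopy in $M\setminus B$.

**Crossings of $B$.** At the moment of crossing, the link is locally a graph $z=z(b)$ with a simple zero at a free point of $B$. Deform it through such graphs until it agrees, in a small free cylinder $V$, with the arc $z_{1/2}$ of (1). The links just before and just after the crossing are then isotopic in $M\setminus B$, in some order, to the two ends $L^0,L^1$ of (1). After a perturbation outside the translates of $V$, we may assume that $\theta$ is Morse on both.

Choose a comb $C$ of $L^0$ compatible with the radial tether at $b=0$. It misses a neighbourhood of this tether and of the meridian over $b=0$. Inside that neighbourhood, push the arc radially towards $B$, and then add the extra turn in a much smaller cylinder. The links before and after adding this turn are isotopic in $M\setminus B$ to $L^0$ and $L^1$. Both have $C$ as a comb, and their weak braids differ by a free stabilization. So $\Phi(L^0)=\Phi(L^1)$. ∎

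In particular, $\Phi$ is now defined on all upright links and is invariant under upright isotopy.

## 6. Proof of Theorem A

It remains to control the special points. Parametrize links by equivariant embeddings $f:\Lambda\to M$, and choose representatives $s_1,\dots,s_m$ of the orbits of special points. The *jet* of $f$ is the tuple $(x_i,v_i)$, where $x_i=f(s_i)$ and $v_i$ is the direction of $f'(s_i)$.

Let $\mathcal J$ be the space of tuples in which $x_i$ has the same stabilizer as $s_i$, the $x_i$ lie in different orbits, and $v_i$ is a direction in the eigenspace $E$ at $x_i$. Let $\mathcal J^+$ be the subset where $x_i\notin B$ and $d\theta(v_i)>0$ for all $i$.

Taking jets has the homotopy lifting property, by the argument of Palais [P]. In a linear chart at $x_i$, translations along the fixed set and rotations of $E$ commute with the stabilizer. After cutting them off and extending equivariantly, they carry a given jet to each nearby jet. This trivializes the jet map locally.

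By §2.1, every jet can be joined to $\mathcal J^+$. So every $G$-link is isotopic to an upright one, and Theorem C completes the proof of part (1).

All the moves are realized by isotopies, which gives the "if" direction of (2). For the converse, let $\approx$ be the relation generated by the allowed moves. Call a path in $\mathcal J$ with ends in $\mathcal J^+$ *good* if $\Phi(f_0)\approx\Phi(f_1)$ for every isotopy $f_t$ lifting it. We must show that all such paths are good.

Paths in $\mathcal J^+$ are good by Theorem C. Products and inverses of good paths are good. By homotopy lifting, goodness is unchanged by homotopies with ends in $\mathcal J^+$.

To prove that a path is good, it suffices to check one lift starting at each $G$-braid with the initial jet. Indeed, an upright link can be braided without changing its jet. Also, two lifts with the same start end at links that are isotopic through upright links.

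Consider two kinds of path, each of which changes only one pair $(x_i,v_i)$.

A *turn* fixes $x_i\in A$ and rotates $v_i$ once. When twists are allowed, turns are good by Lemma 2.3.

A *passage* moves $x_i$ along a short segment of $A$ through an axial point, keeping $db(v_i)>0$ for a chosen local orientation of $B$. Consider a braid with the initial jet of a passage. Near $x_i$ it is a graph $z=r(b)e^{i\psi(b)}$ with $\psi'>0$. It misses the rest of the segment, since any point of the braid there would be special. So a braid isotopy makes $r(b)$ a tiny constant near $b=0$, and an axial stabilization applies. The jet path of this braid isotopy followed by (1) keeps $db(v_i)>0$. It is therefore homotopic to the passage, with the end moving in $\mathcal J^+$.

Hence a passage is good if the corresponding type of stabilization is allowed. Its inverse, which has the same orientation and starts on the other side, is then good too. So at every axial point there are good passages in both directions.

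Now take any path with ends in $\mathcal J^+$. If $x_i$ is the centre of a point reflection, it is stationary and $v_i$ moves in $S^2$. That motion can be homotoped into the hemisphere $d\theta>0$.

The remaining $x_i$ move in $A$. Arrange that they cross $B$ transversally, at finitely many distinct times. Over this motion of the points, choose new directions that have $d\theta>0$ off $B$ and make a good passage at each crossing. These directions lie in circle bundles, so the original path differs from the new one, up to homotopy, by turns. It is therefore good. This proves (2).

For the first assertion of (3), we show that turns are good without using twists. Let $p$ be an axial point at which both orientations are allowed, in the component of $A$ that contains $x_i$. Slide $x_i$ close to $p$, equivariantly pushing the other special points ahead of it. As above, the directions can be chosen so that this path is a product of good passages and paths in $\mathcal J^+$. It conjugates the given turn to a turn near $p$.

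Now pass through $p$ with $db(v_i)>0$, and return with $db(v_i)<0$. Each passage moves $v_i$ between the two half-planes of $E$ separated by the line spanned by $\partial_b$. The first goes through $\partial_b$ and the second through $-\partial_b$. Joined by paths in $\mathcal J^+$, they make one turn, which is therefore good.

The second assertion of (3) is proved in the next section.

## 7. Which moves are needed

Let $G=\langle\tau\rangle$ act on $S^3$, so that $A$ is the real circle. Fix an orientation of $A$. The angle around $A$ is
$$\omega=\arg(\operatorname{Im}z+i\operatorname{Im}w).$$
It is also defined on directions normal to $A$.

**Lemma 7.1.** Fix a $G$-open book on $S^3$ and a continuous field $\nu$ of normal directions along $A$. Suppose that a set of moves is realized by isotopies during which the tangent at a special point never equals $-\nu$. Then every strongly invertible knot has infinitely many braid representatives that are inequivalent under these moves.

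*Proof.* Order the two special points $x_1,x_2$, and let $v_1,v_2$ be the tangents there. Let $a_i\in(-\pi,\pi)$ be the angle from $\nu(x_i)$ to $v_i$. Let $\Omega$ be the total change of $\omega$ along the oriented half of the knot from $x_1$ to $x_2$. Let $\Omega_\nu$ be the total change of $\omega(\nu)$ along the oriented arc of $A$ from $x_1$ to $x_2$. Put
$$W=\Omega+a_1-a_2-\Omega_\nu .$$
Since $\Omega\equiv\omega(v_2)+\pi-\omega(v_1)$ modulo $2\pi$, we have $W\in\pi+2\pi\mathbb Z$. It varies continuously during the given isotopies, so it is constant. Hence the unordered pair of values obtained from the two orderings is invariant under the moves.

An isotopy that turns $v_1$ through $k$ full turns changes $W$ by $\pm2\pi k$. Apply it to a braid, and then braid the result without changing its jet, using Theorem C. We obtain braid representatives with unbounded $W$. ∎

**End of the proof of Theorem A(3).** Take the Hopf open book $\theta=\arg(z^2+w^2)$. Its binding misses $A$, so all binding points are free and there are no axial stabilizations. Choose $\nu$ with $d\theta(\nu)>0$. Braid isotopies and free stabilizations satisfy the hypothesis of Lemma 7.1. So for this open book, twists are needed for every strongly invertible knot. ∎

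**Proof of Theorem B.** Here $\theta=\arg z$, and $A$ is a circle with the two axial points $(0,\pm1)$. Three pairs (axial point, sign) give both orientations at one of these points and at least one orientation at the other. So sufficiency follows from Theorem A(2) and (3). Necessity has three parts.

*Both double stabilizations are needed.* Take a $G$-braid with no special points, such as $\{w=\pm i/2\}$. No axial move ever applies to it, or to any braid obtained from it. Let $e$ be the exponent sum and $n$ the number of strands. Positive double stabilization preserves $e-n$, while negative double stabilization lowers it by 4. So the negative move cannot be omitted. Using $e+n$ shows the same for the positive move.

*Both axial points are needed.* Take the two-component braid $\{w=\pm1/2\}$, and let $p$ be an axial point. The two special points adjacent to $p$ along $A$ lie on the same component. This property is preserved by all moves other than axial moves at $p$, since no special point crosses $p$ during them. An axial stabilization at $p$ destroys it.

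*One sign at each axial point is not enough.* Suppose only one orientation is allowed at each axial point. Choose $\nu$ with $d\theta(\nu)>0$ off $B$, and with $db(\nu)>0$ in the tube around $B$, where $b$ increases in the allowed direction. In the tube $A$ is given by $b=0$ with $z$ real, and $\nu=\partial_b+iz$ has these properties. It extends over the rest of $A$ by convexity.

During an allowed move, the tangent at a special point either has $d\theta>0$, or lies in the tube and has $db>0$. So it never equals $-\nu$. By Lemma 7.1 the moves do not suffice.

A set representing at most two of the four pairs either omits an axial point or has exactly one sign at each. This completes the proof. ∎
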